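# One-sided Tauberian theorems for regularizing transforms, and the exact class of admissible kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipović and Vindas recovered the scaling asymptotics of a Banach-space-valued tempered distribution from its regularizing transform. They assumed a non-degenerate kernel, a norm estimate on a whole half-sphere, and limits along all rays. We weaken all three assumptions. A one-sided estimate near the equator suffices, and limits are needed only along a countable dense set of rays. Non-degeneracy is replaced by a necessary and sufficient condition, which every exponentially decaying kernel satisfies. For real kernels we also determine exactly which cones can be used in the one-sided estimate.

## 1. Introduction and results

Let $E$ be a complex Banach space, $\mathcal S=\mathcal S(\mathbb R^n)$, $\mathcal S'(E)=L(\mathcal S,E)$ and $\mathbb N=\{0,1,\dots\}$. Limits and bounds in $\mathcal S'(E)$ are taken in the norm of $E$ after evaluation at each test function. Fix $\varphi\in\mathcal S$ and put
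$$\varphi_{x,y}(t)=y^{-n}\varphi\Big(\frac{x-t}{y}\Big),\qquad Mf(x,y)=\langle f,\varphi_{x,y}\rangle,\qquad D_\lambda f=f(\lambda\,\cdot).$$
Let $\mathbb S$ be the unit sphere of $\mathbb R^n$, and let $\Sigma=\{(x,y):|x|^2+y^2=1,\ y>0\}$.

All asymptotic statements refer to $\lambda\to\lambda_*$, where $\lambda_*$ is $0^+$ or $\infty$. We write $c(\lambda)=\lambda^\alpha L(\lambda)$, where $\alpha\in\mathbb R$ and $L$ is slowly varying at $\lambda_*$.

### 1.1. Previous results

The kernel is *non-degenerate* if $F(\xi)=\hat\varphi(\xi)=\int\varphi(t)e^{-it\cdot\xi}dt$ does not vanish identically on any ray from the origin. To my knowledge, the best result for general kernels is the following one. It extends the theorems of Drozhzhinov and Zav'yalov [4].

**Theorem PV** (Pilipović–Vindas [8, Theorems 4.1 and 4.2]). *Let $\varphi$ be non-degenerate and $f\in\mathcal S'(E)$. Suppose that for some $k$*
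$$\limsup_{\lambda\to\lambda_*}\ \sup_{(x,y)\in\Sigma}\ \frac{y^k\|Mf(\lambda x,\lambda y)\|}{c(\lambda)}<\infty.\tag{1}$$
*Then $D_\lambda(f-h)=\lambda^\alpha P_\lambda+O(c(\lambda))$ for a polynomial $h$ with $Mh=0$. Here $P_\lambda=0$ if $\alpha\notin\mathbb N$. Otherwise $P_\lambda$ is a homogeneous polynomial of degree $\alpha$, and $P_{a\lambda}-P_\lambda$ and $MP_\lambda(x,y)$ are $O(L(\lambda))$ for fixed $a,x,y$. If also $Mf(\lambda x,\lambda y)/c(\lambda)$ converges for every $(x,y)\in\Sigma$, the remainder can be taken of the form $c(\lambda)g+o(c(\lambda))$.*

The sequel [9] treats class estimates, again for non-degenerate kernels. Several related results concern special transforms:

- Drozhzhinov [2] treated Laplace transforms of bounded argument.
- Converse Fatou theorems use positivity of a measure; see for example [10].
- Division by a single homogeneous symbol with preservation of quasiasymptotics is studied in [3, 5].

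Non-degeneracy is unavoidable if $h$ has to be a polynomial [8, §4]. However, the role of $h$ is to be the part of $f$ that the transform cannot see. For a general kernel the correction should therefore lie in the null space
$$\mathcal N=\{h\in\mathcal S'(E):Mh=0\}.$$
For non-degenerate kernels $\mathcal N$ consists of polynomials, so this formulation loses nothing.

### 1.2. New results

The *slices* of $F$ are the functions $F_r(\omega)=F(r\omega)$ on $\mathbb S$, for $r>0$. Let $\mathcal I$ be the closed ideal of $C^\infty(\mathbb S)$ that they generate.

**Definition.** The kernel $\varphi$ is of *finite type* if for every $m\in\mathbb N$ there are finitely many $v_i\in\mathcal I$ with $\mathcal I\subset\sum_i v_i\,C^m(\mathbb S)$.

This holds in particular when $\mathcal I$ is finitely generated. Non-degeneracy is the case $\mathcal I=C^\infty(\mathbb S)$.

A convex cone $K\subset E$, always assumed to contain $0$, is *normal* if there is $\kappa$ such that $\|a\|\le\kappa\|a+b\|$ for all $a,b\in K$. Examples are $\{0\}$, a sector of angle less than $\pi$ in $\mathbb C$, and the positive cone of a Banach lattice or a $C^*$-algebra.

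A set $A\subset\Sigma$ is *determining* if every scalar $g\in\mathcal S'$ with $Mg(rx,ry)=0$ for all $r>0$ and $(x,y)\in A$ has $Mg=0$. Every dense subset of $\Sigma$ is determining. If all the functions $Mg(\cdot,y)$ are real analytic, as for the Gaussian, it is enough that $A$ be dense in some small cap.

**Theorem 1.** *Let $\varphi$ be of finite type, $K$ a normal cone and $A$ a determining set. Suppose that $f\in\mathcal S'(E)$ satisfies, for some $k\in\mathbb N$ and some $\varepsilon\in(0,1]$,*
$$\limsup_{\lambda\to\lambda_*}\ \sup_{(x,y)\in\Sigma,\ y\le\varepsilon}\ \frac{y^k\operatorname{dist}\big(Mf(\lambda x,\lambda y),K\big)}{c(\lambda)}<\infty.\tag{T}$$

*(a) Suppose that $Mf(\lambda x,\lambda y)=O(c(\lambda))$ for each $(x,y)\in A$, with no uniformity assumed. Then there are $h\in\mathcal N$ and a $C^1$ family $P_\lambda\in\mathcal N$ of homogeneous polynomials of degree $\alpha$, with $P_\lambda=0$ if $\alpha\notin\mathbb N$, such that*
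$$D_\lambda(f-h)=\lambda^\alpha P_\lambda+O(c(\lambda)),\qquad \lambda\partial_\lambda P_\lambda=O(L(\lambda)).$$

*(b) Suppose that $Mf(\lambda x,\lambda y)/c(\lambda)$ converges for each $(x,y)\in A$. Then $h$ and $P_\lambda$ can be chosen so that*
$$D_\lambda(f-h)=\lambda^\alpha P_\lambda+c(\lambda)g+o(c(\lambda)),\qquad \lambda\partial_\lambda P_\lambda=L(\lambda)Q+o(L(\lambda)).$$
*Here $g\in\mathcal S'(E)$, $Q\in\mathcal N$ is a homogeneous polynomial of degree $\alpha$ (zero if $\alpha\notin\mathbb N$), and $D_ag=a^\alpha(g+Q\log a)$ for $a>0$.*

*Conversely, the conclusion of (a) implies (1). The conclusion of (b) also implies $Mf(\lambda x,\lambda y)/c(\lambda)\to Mg(x,y)$ for all $(x,y)$.*

Neither the condition on the kernel nor the condition on the cone can be weakened.

**Theorem 2.** *Fix any $\alpha$, $L$ and $\lambda_*$. Suppose that either*

*(i) $\varphi$ is not of finite type, $E=\mathbb C$ and $K=\{0\}$; or*

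*(ii) $\varphi\ne0$ is real-valued and $K\subset E$ is a convex cone that is not normal.*

*Then some $f\in\mathcal S'(E)$ satisfies (T) with $\varepsilon=1$, and $Mf(\lambda x,\lambda y)=o(c(\lambda))$ for every $(x,y)\in\Sigma$, while no family $h_\lambda\in\mathcal N$ satisfies $D_\lambda f-h_\lambda=O(c(\lambda))$.*

The last theorem makes the class of kernels and the null space concrete. Write $\pi_q\psi$ for the homogeneous term of degree $q$ in the Taylor series of $\psi$ at $0$.

**Theorem 3.**

*(a) The kernel is of finite type if it is non-degenerate, or if $n=1$, or if all its slices are real analytic. In particular, every $\varphi\in\mathcal S$ with $|\varphi(t)|\le Ce^{-a|t|}$ for some $a>0$ is of finite type.*

*(b) If $n\ge2$ and $\varphi\neq0$ is of finite type, then $F$ does not vanish to infinite order along any entire ray. For $n=2$ this condition is also sufficient.*

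*(c) If $\varphi$ decays exponentially, then $\mathcal N=\{h:(\pi_qF)(\partial)h=0\text{ for all }q\}$. If $\varphi$ is non-degenerate, $\mathcal N$ consists of the polynomial solutions of this system. If $\int\varphi\ne0$, then $\mathcal N=\{0\}$.*

Theorem PV is the case of Theorem 1 with $\varphi$ non-degenerate, $K=\{0\}$, $\varepsilon=1$ and $A=\Sigma$. The degree restrictions on $h$ stated in [8] follow by discarding the negligible homogeneous parts of $h$ and moving its part of degree $\alpha$ into $P_\lambda$.

Theorem 1 is stronger than Theorem PV even for the most classical kernels. Let $f$ and $\varphi$ be real with $\int\varphi\ne0$. Then $D_\lambda f/c(\lambda)$ converges as soon as $Mf(\lambda x,\lambda y)/c(\lambda)$ converges on a dense subset of $\Sigma$ and
$$Mf(\lambda x,\lambda y)\ge -Cy^{-k}c(\lambda)\qquad\text{for }(x,y)\in\Sigma,\ y\le\varepsilon .$$
No sign condition on $f$ or $\varphi$ is needed. This is analogous to the passage from Littlewood's two-sided Tauberian condition to the one-sided condition of Hardy and Littlewood.

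A typical new kernel is the product wavelet $\psi(t_1)\psi(t_2)$ on $\mathbb R^2$, where $\psi\in C_c^\infty(\mathbb R)$ and $\hat\psi$ has a zero of order $d\ge1$ at $0$. It is degenerate. Theorem 1 applies to it, with $\mathcal N=\ker\partial_1^d\partial_2^d$.

## 2. Preliminaries

Put $[s]=\max(s,1/s)$. Let $\Lambda=(0,1]$ if $\lambda_*=0^+$, and $\Lambda=[1,\infty)$ otherwise. Replacing $L$ by an asymptotically equivalent function, we may assume that it is positive and continuous on $\Lambda$. Potter's bounds [1, Theorem 1.5.6] then give, for every $\eta>0$,
$$L(\lambda')\le C_\eta[\lambda'/\lambda]^\eta L(\lambda)\qquad(\lambda,\lambda'\in\Lambda).\tag{2}$$
For every continuous seminorm $p$ on $\mathcal S$, direct differentiation gives constants $C,k$ with
$$p(\varphi_{x,y})\le Cy^{-k}\qquad((x,y)\in\Sigma).\tag{3}$$
We freely use the Banach–Steinhaus theorem, and the precompactness of bounded sets in $\mathcal S$ and $C^\infty(\mathbb S)$.

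Let $V\subset\mathcal S$ be the closed linear span of all the $\varphi_{x,y}$. It is dilation invariant, and $\mathcal N$ is its annihilator. Note that $M(D_\lambda f)(x,y)=Mf(\lambda x,\lambda y)$.

Put $\tilde\rho(\xi)=\hat\rho(-\xi)$. For a distribution $g$, write $u=(2\pi)^{-n}\hat g$. Then
$$\langle D_sg,\rho\rangle=u\big(\tilde\rho(s\,\cdot)\big),\qquad \tilde\varphi_{x,y}(\xi)=e^{ix\cdot\xi}F(y\xi).$$
For $\theta\in C_c^\infty(0,\infty)$, let $G_\theta=\int\theta(r)F_r\,dr/r\in\mathcal I$. Each slice is a limit of such averages, so the $G_\theta$ generate an ideal that is dense in $\mathcal I$. A change of variable, as in Calderón's formula, gives
$$G_\theta(\xi/|\xi|)=\int_0^\infty\theta(y|\xi|)F(y\xi)\frac{dy}{y}\qquad(\xi\ne0).\tag{4}$$

The closed space $W=\{\tilde\rho:\rho\in V\}$ has three properties.

- **(W1)** If $b\in C_c^\infty(\mathbb R^n)$ and $y>0$, then $bF(y\,\cdot)=(2\pi)^{-n}\int\hat b(x)\tilde\varphi_{x,y}\,dx\in W$.
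- **(W2)** Every slice of every $\psi\in W$ lies in $\mathcal I$. This holds for $\psi=\tilde\varphi_{x,y}$ and passes to the closed span.
- **(W3)** If $\zeta\in C_c^\infty(0,\infty)$ and $v\in\mathcal I$, then $\zeta(|\xi|)v(\xi/|\xi|)\in W$. For smooth multiples of $G_\theta$ this follows from (4) and (W1). The general case follows by density.

## 3. Division on the sphere

Give each $C^m=C^m(\mathbb S)$ a submultiplicative norm $\|\cdot\|_m$. For $\mu\in(C^m)'$ and a bounded set $\mathcal B\subset\mathcal I$, put
$$|\mu|_{\mathcal B}=\sup\{|\mu(aw)|:w\in\mathcal B,\ \|a\|_m\le1\}<\infty .$$

**Lemma 4.** *The following are equivalent.*

*(i) $\varphi$ is of finite type.*

*(ii) For every $m$ there is a bounded set $\mathcal B\subset\mathcal I$ with this property: for each $v\in\mathcal I$ there is $C_v$ such that $|\mu(v)|\le C_v|\mu|_{\mathcal B}$ for all $\mu\in(C^m)'$.*

*(iii) For every $m$ and every $\mathcal G\subset\mathcal I$ generating an ideal dense in $\mathcal I$, there are $G_1,\dots,G_J\in\mathcal G$ and constants $m',C$ such that every $v\in\mathcal I$ can be written as*
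$$v=\sum_i a_iG_i,\qquad \sum_i\|a_i\|_m\le C\|v\|_{m'} .$$

*Proof.* Clearly (iii) implies (i). Also (i) implies (ii), with $\mathcal B=\{v_i\}$.

Assume (ii) and apply it with $m+1$. The Banach–Steinhaus theorem on the Fréchet space $\mathcal I$ gives $C_0,m'$ with $|\mu(v)|\le C_0\|v\|_{m'}|\mu|_{\mathcal B}$. Applying this to the functional $a\mu$ gives
$$|\mu(av)|\le C_0\|a\|_{m+1}\|v\|_{m'}|\mu|_{\mathcal B}\qquad(v\in\mathcal I).$$

Since $\mathcal B$ is precompact, the ideal generated by $\mathcal G$ contains a finite set $\mathcal B'=\{w_j\}$ such that each $w\in\mathcal B$ has $\|w-w_j\|_{m'}\le1/(2C_0)$ for some $j$. Taking $v=w-w_j$ above yields $|\mu|_{\mathcal B}\le|\mu|_{\mathcal B'}+\frac12|\mu|_{\mathcal B}$. Hence
$$|\mu(v)|\le2C_0\|v\|_{m'}|\mu|_{\mathcal B'}\qquad(v\in\mathcal I,\ \mu\in(C^{m+1})').$$

By Hahn–Banach, $v$ is a $C^{m+1}$-limit of sums $\sum a_jw_j$ with $\sum\|a_j\|_{m+1}\le2C_0\|v\|_{m'}$. By Arzelà–Ascoli, the coefficients converge in $C^m$ along a subsequence. Expressing the finitely many $w_j$ through elements of $\mathcal G$ proves (iii). ∎

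## 4. An a priori estimate

For scalar $g\in\mathcal S'$ put
$$\mathcal Q_k(g)=\sup_{y>0}\,[y]^{-k}\int_{\mathbb R^n}|Mg(x,y)|(1+|x|)^{-k}dx .$$

**Proposition 5.** *Let $\varphi$ be of finite type and $k\in\mathbb N$. There is a continuous seminorm $p$ on $V$ such that*
$$|\langle g,\rho\rangle|\le p(\rho)\,\mathcal Q_k(g)\qquad(\rho\in V)$$
*whenever $g\in\mathcal S'$, $\mathcal Q_k(g)<\infty$, and $\hat g$ is a distribution of order at most $k$.*

*Proof.* By Banach–Steinhaus, it suffices to prove $|u(\psi)|\le C_\psi\mathcal Q_k(g)$ for each $\psi\in W$, with $C_\psi$ independent of $g$.

The formula in (W1) gives $u(bF(y\,\cdot))=(2\pi)^{-n}\int\hat b(x)Mg(x,y)\,dx$. Therefore
$$|u(bF(y\,\cdot))|\le C[y]^k\mathcal Q_k(g)\sum_{|\nu|\le k}\|\partial^\nu b\|_{L^1}.\tag{5}$$
Since $u$ has order at most $k$, mollification extends (5) to all $b\in C_c^k(\mathbb R^n)$.

*Step 1: the origin.* Let $\mathfrak a\subset\mathbb C[[\xi]]$ be the ideal generated by the Taylor series of the functions $F(y\,\cdot)$, $y>0$. Let $\mathfrak m$ be the maximal ideal. For each $q$, the Schwartz functions with Taylor series in $\mathfrak a+\mathfrak m^q$ form a closed subspace. It contains every $\tilde\varphi_{x,y}$, and so it contains $W$.

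By Krull's intersection theorem, $\bigcap_q(\mathfrak a+\mathfrak m^q)=\mathfrak a$. Thus the Taylor series of $\psi$ lies in $\mathfrak a$. Borel's theorem provides finitely many $b_i\in C_c^\infty$ and $y_i>0$ such that $\psi-\sum b_iF(y_i\,\cdot)$ is flat at $0$, that is, vanishes there to infinite order. By (W1) and (5), we may assume that $\psi$ itself is flat at $0$.

*Step 2: decomposition.* Choose $\zeta\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\zeta(2^{-j}r)=1$ for $r>0$. Choose $\zeta_1\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. For $j,l\in\mathbb Z$ put
$$v_{jl}(\omega)=\frac1{2\pi}\int_0^{2\pi}e^{-ilr}\zeta(r)\psi(2^jr\omega)\,dr,\qquad e_{jl}(\xi)=\zeta_1(2^{-j}|\xi|)\,e^{il2^{-j}|\xi|}.$$
By (W2), $v_{jl}\in\mathcal I$. Since $\psi$ is a Schwartz function flat at $0$, integration by parts gives
$$\|v_{jl}\|_{m'}\le C_{\psi,m',N}\,2^{-N|j|}(1+|l|)^{-N}\qquad\text{for all }m',N.\tag{6}$$
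Fourier expansion in $r$ gives $\psi(\xi)=\sum_{j,l}e_{jl}(\xi)v_{jl}(\xi/|\xi|)$, with convergence in $\mathcal S$.

*Step 3: division.* Apply Lemma 4(iii) with $m=k$ and $\mathcal G=\{G_\theta\}$. We obtain $v_{jl}=\sum_ia_{jli}G_{\theta_i}$, with finitely many fixed $\theta_i$ and $\sum_i\|a_{jli}\|_k\le C\|v_{jl}\|_{m'}$. By (4),
$$e_{jl}(\xi)v_{jl}(\xi/|\xi|)=\sum_i\int_0^\infty\Big(e_{jl}(\xi)\,a_{jli}(\xi/|\xi|)\,\theta_i(y|\xi|)\Big)F(y\xi)\frac{dy}y .$$
The integrand vanishes unless $2^jy$ lies in a fixed compact subinterval of $(0,\infty)$. It is continuous in $y$ with values in $C_c^k$, so $u$ may be applied under the integral.

The function in parentheses is supported in $|\xi|\le2^{j+2}$. Its derivatives of order at most $k$ are bounded by $C2^{k|j|}(1+|l|)^k\|v_{jl}\|_{m'}$. So (5) gives
$$|u(\psi)|\le C\,\mathcal Q_k(g)\sum_{j,l}2^{(2k+n)|j|}(1+|l|)^k\|v_{jl}\|_{m'} .$$
The sum is finite by (6), and it does not depend on $g$. ∎

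## 5. From the one-sided condition to boundedness on $V$

**Lemma 6.** *Let $K$ be normal with constant $\kappa$, let $v\in C_c(\mathbb R^n,E)$, and let $e^*\in E'$ have norm at most $1$. Then*
$$\int|e^*(v(x))|\,dx\le4\kappa\Big\|\int v(x)\,dx\Big\|+(4\kappa+1)\int\operatorname{dist}(v(x),K)\,dx .$$

*Proof.* For finitely many $a_i\in K$ and $0\le t_i\le1$, normality gives $\|\sum t_ia_i\|\le\kappa\|\sum a_i\|$. Splitting real and imaginary parts into positive and negative parts gives $\|\sum z_ia_i\|\le4\kappa\|\sum a_i\|$ for complex $|z_i|\le1$. Thus, if $v_i=a_i+r_i$,
$$\Big\|\sum z_iv_i\Big\|\le4\kappa\Big\|\sum v_i\Big\|+(4\kappa+1)\sum\|r_i\| .$$
Choose $z_i$ with $z_ie^*(v_i)=|e^*(v_i)|$, and take the infimum over the $a_i$. Apply the resulting inequality to Riemann sums. ∎

**Proposition 7.** *Under the hypotheses of Theorem 1(a), $\langle D_\lambda f,\rho\rangle/c(\lambda)$ is bounded on $\Lambda$ for every $\rho\in V$. Under those of Theorem 1(b), it also converges.*

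The proof bounds a maximal function over scales by half of itself plus a constant. This kind of absorption is familiar from the Fefferman–Stein and Peetre maximal inequalities.

*Proof. Step 1: normalization.* Since $f$ is tempered, there is an integer $b>|\alpha|$ such that $\{[\lambda]^{-b}D_\lambda f:\lambda>0\}$ is bounded. Redefine $c(\lambda)=c(1)[\lambda]^b$ for $\lambda\notin\Lambda$. By (2),
$$c(s\lambda)\le C[s]^bc(\lambda)\qquad(s,\lambda>0).$$
The family $g_\lambda=D_\lambda f/c(\lambda)$ is bounded outside every neighbourhood of $\lambda_*$. By (T) and (3), after increasing $k$,
$$\operatorname{dist}(Mf(\lambda x,\lambda y),K)\le Cy^{-k}c(\lambda)\qquad(\lambda>0,\ (x,y)\in\Sigma,\ y\le\varepsilon).\tag{7}$$

Let $V_A$ be the linear span of the $\varphi_{rx,ry}$ with $r>0$ and $(x,y)\in A$. It is dense in $V$ by Hahn–Banach, since $A$ is determining. The hypothesis on $A$ gives
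$$\sup_{\lambda>0}\|\langle g_\lambda,\rho\rangle\|<\infty\qquad(\rho\in V_A).\tag{8}$$

*Step 2: a maximal function.* Choose a smooth $\chi\ge0$ supported in $|x|\le2$ and equal to $1$ on $|x|\le1$. Put $\rho_y=\int\chi(x)\varphi_{x,y}\,dx\in V$ and
$$\mathcal R=\{\rho_y:0<y\le1\}\cup\{\varphi_{x,y}:(x,y)\in\Sigma,\ y\ge\varepsilon\}.$$
Since $\tilde\rho_y=\tilde\chi\,F(y\,\cdot)$, the set $\mathcal R$ is bounded in $V$, hence precompact. Define
$$\beta(\lambda)=1+\sup_{\rho\in\mathcal R}\|\langle g_\lambda,\rho\rangle\|,\qquad \beta^*(\lambda)=\sup_{s>0}\,[s]^{-2b}\beta(s\lambda),\qquad \gamma=c\,\beta^* .$$
We have $\beta(\lambda)\le C[\lambda]^{2b}$, so $\beta^*$ is finite everywhere. Moreover,
$$1\le\beta\le\beta^*,\qquad \beta^*(s\lambda)\le[s]^{2b}\beta^*(\lambda),\qquad \gamma(s\lambda)\le C[s]^{3b}\gamma(\lambda).\tag{9}$$
All constants below are independent of $\lambda$.

*Step 3: an integral bound.* On all of $\Sigma$ we have
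$$\operatorname{dist}(Mf(\lambda x,\lambda y),K)\le Cy^{-k}\gamma(\lambda).$$
For $y\le\varepsilon$ this follows from (7). For $y\ge\varepsilon$ it follows from the definition of $\beta$, since $0\in K$.

If $|x|\le2$ and $0<y\le1$, then $r=|(x,y)|$ lies in $[y,3]$. Apply the last bound at the point $(x,y)/r$ and the scale $r\lambda$. By (9), with $k_1=k+3b$,
$$\operatorname{dist}(Mf(\lambda x,\lambda y),K)\le Cy^{-k_1}\gamma(\lambda)\qquad(|x|\le2,\ 0<y\le1).$$

Now apply Lemma 6 to $v(x)=\chi(x)Mf(\lambda x,\lambda y)$. Its integral is $\langle D_\lambda f,\rho_y\rangle$, which has norm at most $\gamma(\lambda)$. So, uniformly for $\|e^*\|\le1$,
$$\int_{|x|\le1}|e^*Mf(\lambda x,\lambda y)|\,dx\le Cy^{-k_1}\gamma(\lambda)\qquad(0<y\le1).$$

For arbitrary $y>0$ and $j\in\mathbb N$, put $R=2^j\max(1,y)$ and use this estimate with $(R\lambda,y/R)$ in place of $(\lambda,y)$. With $k_2=n+k_1+3b$ we get
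$$\int_{|x|\le2^j}|e^*Mf(\lambda x,\lambda y)|\,dx\le CR^{n+k_1}y^{-k_1}\gamma(R\lambda)\le C(2^j[y])^{k_2}\gamma(\lambda).$$
Summing over dyadic shells gives $\mathcal Q_{k_3}(e^*\circ g_\lambda)\le C\beta^*(\lambda)$ for any integer $k_3>k_2$.

*Step 4: absorption.* The tempered distribution $\hat f$ has finite order, and dilation does not change the order. Take $k_3$ at least as large as this order. Proposition 5, followed by the supremum over $e^*$, gives a continuous seminorm $p$ on $V$ with
$$\|\langle g_\lambda,\rho\rangle\|\le p(\rho)\beta^*(\lambda)\qquad(\rho\in V,\ \lambda>0).$$

There is a finite subset of $V_A$ that comes within $p$-distance $1/2$ of every point of $\mathcal R$. Applying (8) to this finite set gives
$$\beta(\lambda)\le C_1+\tfrac12\beta^*(\lambda)\qquad(\lambda>0).$$
Replace $\lambda$ by $s\lambda$, multiply by $[s]^{-2b}$, and take the supremum over $s$. By (9), $\beta^*(\lambda)\le C_1+\frac12\beta^*(\lambda)$. Since $\beta^*$ is finite, $\beta^*\le2C_1$.

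Thus $(g_\lambda)$ is equicontinuous on $V$. In case (b) it converges on $V_A$, because $c(r\lambda)/c(\lambda)\to r^\alpha$. By density and the completeness of $E$, it converges on $V$. ∎

## 6. Construction of the correction and proof of Theorem 1

It remains to pass from $V$ to $\mathcal S$. In [8] the corresponding step starts from the test functions whose moments all vanish and uses structure theorems of Vindas [12]. Here $\mathcal N$ can be much larger than the space of polynomials. We use instead the Lyapunov–Perron formula from the theory of exponential dichotomies. This step works for every kernel.

Write $\lambda=e^{\sigma\tau}$, where $\sigma=\pm1$ is chosen so that $\lambda\to\lambda_*$ as $\tau\to+\infty$. Put
$$T_\tau=e^{-\alpha\sigma\tau}D_{e^{\sigma\tau}}\quad(\tau\in\mathbb R),\qquad \ell(\tau)=L(e^{\sigma\tau})\quad(\tau\ge0).$$

**Lemma 8.** *There are $\delta>0$ and a decomposition $\mathrm{Id}=\Pi^{\rm s}+\Pi^{\rm u}+\Pi^0$ on $\mathcal S'(E)$ with the following properties.*

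1. *Each summand is the transpose of a continuous operator on $\mathcal S$ and preserves $\mathcal N$.*
2. *The values of $\Pi^0$ are homogeneous polynomials of degree $\alpha$, and $\Pi^0=0$ if $\alpha\notin\mathbb N$.*
3. *If $g$ ranges over a bounded set and $\tau\ge0$, then $e^{\delta\tau}T_\tau\Pi^{\rm s}g$ and $e^{\delta\tau}T_{-\tau}\Pi^{\rm u}g$ remain bounded.*

*Proof.* Take $\chi\in C_c^\infty$ equal to $1$ near $0$. With $u=(2\pi)^{-n}\hat g$, define
$$\langle Jg,\rho\rangle=u(\chi\tilde\rho),\qquad \langle\Pi_qg,\rho\rangle=u(\chi\,\pi_q\tilde\rho).$$
The second expression involves only the moments of $\rho$ of order $q$. So $\Pi_qg$ is a homogeneous polynomial of degree $q$.

Taylor's formula for the smooth map $s\mapsto\chi\,\tilde\rho(s\,\cdot)\in\mathcal S$ gives, for $d\in\mathbb N$,
$$D_s\Big(Jg-\sum_{q<d}\Pi_qg\Big)=O(s^d)\qquad(0<s\le1).\tag{10}$$
For $s\ge1$ and every $N$, the function $(1-\chi)\tilde\rho(s\,\cdot)$ is $O(s^{-N})$ in $\mathcal S$. Hence $D_s(g-Jg)=O(s^{-N})$. Both estimates are uniform for $g$ in a bounded set.

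By (W1), $J$ preserves $\mathcal N$. By (10),
$$\Pi_dg=\lim_{s\to0}s^{-d}D_s\Big(Jg-\sum_{q<d}\Pi_qg\Big).$$
Since $\mathcal N$ is closed and dilation invariant, induction shows that each $\Pi_d$ preserves $\mathcal N$.

Let $\Pi^0=\Pi_\alpha$ if $\alpha\in\mathbb N$, and $\Pi^0=0$ otherwise. Put
$$\Pi^+=J-\sum_{0\le q\le\alpha}\Pi_q,\qquad \Pi^-=\mathrm{Id}-J+\sum_{0\le q<\alpha}\Pi_q .$$
For some $\delta>0$ we have $D_s\Pi^+g=O(s^{\alpha+\delta})$ for $s\le1$, and $D_s\Pi^-g=O(s^{\alpha-\delta})$ for $s\ge1$. Take $(\Pi^{\rm s},\Pi^{\rm u})=(\Pi^-,\Pi^+)$ if $\sigma=1$, and the opposite order if $\sigma=-1$. ∎

*Proof of Theorem 1. Step 1: extension.* Let $X$ be the Banach space of bounded continuous functions $[0,\infty)\to E$. In case (b), take instead the closed subspace of functions that have a limit at infinity. By Proposition 7,
$$\rho\longmapsto\big(\tau\mapsto\langle T_\tau f,\rho\rangle/\ell(\tau)\big)$$
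is a continuous linear map $V\to X$.

As a subspace of $\mathcal S$, the space $V$ is nuclear. So this map has the form $\sum_i z_i\,v_i'(\rho)\,x_i$, with $\sum|z_i|<\infty$, $(v_i')$ equicontinuous in $V'$, and $(x_i)$ bounded in $X$ [11, Chapters 47 and 50]. Extending the $v_i'$ equicontinuously by Hahn–Banach extends the map to $\mathcal S$.

We obtain a bounded continuous family $Y_\tau\in\mathcal S'(E)$, convergent in case (b), with $T_\tau f=\ell(\tau)Y_\tau$ on $V$. Equivalently, $f-\ell(\tau)T_{-\tau}Y_\tau\in\mathcal N$.

*Step 2: smoothing.* Integrals below are defined by evaluation at test functions. Choose $\theta\in C_c^\infty(0,1)$ with $\int\theta=1$, and put
$$U(\tau)=\int\theta(s)\ell(\tau+s)T_{-s}Y_{\tau+s}\,ds,\qquad Z(\tau)=\int\theta'(s)\ell(\tau+s)T_{-s}Y_{\tau+s}\,ds .$$
Both $U/\ell$ and $Z/\ell$ are bounded, and in case (b) both converge. Moreover,
$$H(\tau):=f-T_{-\tau}U(\tau)=\int\theta(s-\tau)\big(f-\ell(s)T_{-s}Y_s\big)\,ds\in\mathcal N .$$
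Differentiating and using $\int\theta'=0$ gives $H'(\tau)=T_{-\tau}Z(\tau)$. Hence $Z(\tau)\in\mathcal N$, and
$$T_\tau f=U(\tau)+T_\tau H(0)+\int_0^\tau T_{\tau-s}Z(s)\,ds .$$

*Step 3: the correction.* Define
$$h=H(0)+\int_0^\infty T_{-s}\Pi^{\rm u}Z(s)\,ds,\qquad P_\lambda=\int_0^\tau\Pi^0Z(s)\,ds .$$
The first integral converges by Lemma 8 and (2). Both $h$ and $P_\lambda$ lie in $\mathcal N$. Since $T_s\Pi^0=\Pi^0$,
$$T_\tau(f-h)-P_\lambda=U(\tau)+\int_0^\tau T_s\Pi^{\rm s}Z(\tau-s)\,ds-\int_0^\infty T_{-s}\Pi^{\rm u}Z(\tau+s)\,ds .$$

Divide by $\ell(\tau)$ and evaluate at a test function. By Lemma 8 and (2), the two integrands are then $O(e^{-\delta s/2})$, uniformly in $\tau$. This proves the expansion in (a). In case (b) the integrands converge for each fixed $s$. Dominated convergence then gives the expansion in (b), with $g\in\mathcal S'(E)$ by Banach–Steinhaus.

Also $\lambda\partial_\lambda P_\lambda=\sigma\Pi^0Z(\tau)$, which gives the statements about this derivative. In case (b), integration yields $P_{a\lambda}-P_\lambda=L(\lambda)Q\log a+o(L(\lambda))$. Comparing the expansions of $D_{a\lambda}(f-h)$ and $D_aD_\lambda(f-h)$ gives $D_ag=a^\alpha(g+Q\log a)$.

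*The converse.* Since $h,P_\lambda\in\mathcal N$,
$$Mf(\lambda x,\lambda y)=\langle D_\lambda(f-h)-\lambda^\alpha P_\lambda,\varphi_{x,y}\rangle .$$
Equicontinuity and (3) give (1). In case (b) the limit is $Mg(x,y)$. ∎

## 7. Proof of Theorem 2

Fix an integer $N>|\alpha|+1$. By (2), $c(\lambda')\le C[\lambda'/\lambda]^{N-1}c(\lambda)$ on $\Lambda$.

### 7.1. A reduction

It suffices to find $g_j\in\mathcal S'(E)$, $j\ge1$, with the following properties. Here $s>0$ is arbitrary, and $C$, $k$ and the continuous seminorm $p$ do not depend on $j$.

- **(A)** $\|\langle D_sg_j,\rho\rangle\|\le B_j[s]^{-N}p(\rho)$ for all $\rho\in\mathcal S$, with some $B_j\ge1$.
- **(B)** $\operatorname{dist}(Mg_j(sx,sy),K)\le C2^{-j}[s]^{-N}y^{-k}$ on $\Sigma$.
- **(C)** $\sum_j\sup_s[s]^N\|Mg_j(sx,sy)\|<\infty$ for each $(x,y)\in\Sigma$.
- **(D)** The sequence $\langle g_j,\rho\rangle$ is unbounded for some $\rho\in V$.

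Indeed, let $\lambda_0=1$. Choose $\lambda_j\in\Lambda$ tending to $\lambda_*$ so fast that $[\lambda_i/\lambda_j]\ge2^jB_j$ whenever $j\ge1$ and $i\ne j$. Put
$$f=\sum_{j\ge1}c(\lambda_j)D_{1/\lambda_j}g_j,\qquad\text{so that}\qquad \frac{D_\lambda f}{c(\lambda)}=\sum_{j\ge1}\frac{c(\lambda_j)}{c(\lambda)}D_{\lambda/\lambda_j}g_j .$$
For $\lambda=\lambda_i$ and $j\neq i$, (A) bounds the $j$th term, evaluated at $\rho$, by $C2^{-j}p(\rho)$. The case $i=0$ shows that $f\in\mathcal S'(E)$. The other cases show that the sequence $D_{\lambda_i}f/c(\lambda_i)-g_i$ is bounded.

By (D), $D_\lambda f/c(\lambda)$ is therefore unbounded at some $\rho\in V$. Subtracting elements of $\mathcal N$ does not change this.

The function $\operatorname{dist}(\cdot,K)$ is continuous, subadditive and positively homogeneous. So (B) gives (T) with $\varepsilon=1$. Finally, (C) bounds $\|Mf(\lambda x,\lambda y)\|/c(\lambda)$ by $\sum_jd_j[\lambda/\lambda_j]^{-1}$ with $\sum d_j<\infty$. This tends to $0$ by dominated convergence.

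### 7.2. Kernels that are not of finite type

Condition (ii) of Lemma 4 fails for some $m$. The set
$$\mathcal B=\{(1+r)^{N+m}\partial_r^iF_r:\ r>0,\ 0\le i\le N\}$$
is bounded because $F\in\mathcal S$. It lies in $\mathcal I$ because $\mathcal I$ is closed. Hence there are $v\in\mathcal I$ and $\mu_j\in(C^m)'$ with
$$\mu_j(v)=j,\qquad |\mu_j|_{\mathcal B}\le2^{-j}.$$
Take a nonzero real $\zeta_0\in C_c^\infty(1,2)$, and let $\zeta=\zeta_0^{(N)}$. Define $g_j$ by
$$\langle g_j,\rho\rangle=\int\zeta(r)\Psi(r)\,dr,\qquad\text{where }\Psi(r)=\mu_j\big(\omega\mapsto\tilde\rho(r\omega)\big).$$
Then
$$\langle D_sg_j,\rho\rangle=\int\zeta(r)\Psi(sr)\,dr=(-s)^N\int\zeta_0(r)\Psi^{(N)}(sr)\,dr .$$
Use the first form for $s\ge1$ and the second for $s\le1$. This gives
$$|\langle D_sg_j,\rho\rangle|\le C[s]^{-N}\Big(\sup_{0<r\le2}|\Psi^{(N)}(r)|+\sup_{r\ge1}r^N|\Psi(r)|\Big),\tag{11}$$
which implies (A).

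For $\rho=\varphi_{x,y}$ with $(x,y)\in\Sigma$, we have $\Psi(r)=\mu_j(e^{irx\cdot\omega}F_{ry})$. By Leibniz's rule, the first supremum in (11) is at most $C2^{-j}$. The second is at most
$$C2^{-j}\sup_{r\ge1}r^{N+m}(1+ry)^{-N-m}\le C2^{-j}y^{-N-m}.$$
This proves (B), with $K=\{0\}$, and (C).

By (W3) there is $\rho\in V$ with $\tilde\rho(r\omega)=\zeta(r)v(\omega)$. It satisfies $\langle g_j,\rho\rangle=j\int\zeta^2$, which proves (D).

### 7.3. Cones that are not normal

For $j\ge1$ let $q=N+j$. Since $\Delta^q\varphi\neq0$ is real, there is a real $\phi_j\in C_c^\infty$ with $\langle\Delta^q\phi_j,\varphi_{0,1}\rangle=1$. Fix a unit vector $e_1$ and put
$$w_j(t)=R_j^{\,j}\,(\Delta^q\phi_j)(t-R_je_1).$$
Here $R_j\ge2$ is large enough that $|t|\ge R_j/2$ on the support of $\phi_j(\cdot-R_je_1)$. We have
$$\langle D_sw_j,\rho\rangle=R_j^{\,j}s^{-n-2q}\int\phi_j(t-R_je_1)(\Delta^q\rho)(t/s)\,dt .$$

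Let $\rho$ range over the bounded set $\{\varphi_{x,y}:(x,y)\in\Sigma,\ y\ge1/j\}$. On the support of the integrand, $|(\Delta^q\rho)(t/s)|\le C_j(s/R_j)^{n+2q\pm N}$ for both signs, with $C_j$ independent of $R_j$. Hence $|\langle D_sw_j,\rho\rangle|\le C_j'R_j^{-1}[s]^{-N}$. Fix $R_j$ so large that
$$|Mw_j(sx,sy)|\le2^{-j}[s]^{-N}\qquad((x,y)\in\Sigma,\ y\ge1/j).\tag{12}$$

Let $p(\rho)=\sup_t\big(|t|^{n+N}|\rho(t)|+|\Delta^N\rho(t)|\big)$. There is $B_j\ge1$ with
$$|\langle D_sw_j,\rho\rangle|\le B_j[s]^{-N}p(\rho)\qquad(\rho\in\mathcal S).\tag{13}$$
For $s\le1$ this holds because $w_j$ has compact support away from $0$. For $s\ge1$ it holds because $w_j\in\Delta^NC_c^\infty$.

Since $K$ is not normal, there are $a_j,b_j\in K$ with $\|a_j\|=1$ and $\|a_j+b_j\|\le2^{-j}/B_j$. Then $\operatorname{dist}(za_j,K)\le|z|2^{-j}/B_j$ for every real $z$.

Put $g_j=w_ja_j$. Then (13) gives (A). Since $Mw_j$ is real, (13) and (3) give (B). Estimates (12) and (13) give (C).

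If (D) failed, $(g_j)$ would be equicontinuous on $V$. We would then have $R_j^{\,j}=\|\langle g_j,\varphi_{R_je_1,1}\rangle\|\le CR_j^{\,\nu}$ for a fixed $\nu$ and all $j$. This is impossible. ∎

## 8. Proof of Theorem 3

**(a)** If $\varphi$ is non-degenerate, compactness gives finitely many slices with no common zero. Then $\sum|F_{r_i}|^2$ is an invertible element of $\mathcal I$, so $\mathcal I=C^\infty(\mathbb S)$. If $n=1$, then $C^\infty(\mathbb S)=\mathbb C^2$ and every ideal is finitely generated.

For analytic slices we use two classical theorems.

- The ring of complex-valued real analytic functions on a compact real analytic manifold is Noetherian (Frisch [6]).
- An ideal of smooth functions generated by finitely many real analytic functions is closed in the $C^\infty$ topology (Malgrange [7, Chapter VI]). This passes from coordinate charts to $\mathbb S$ by a partition of unity.

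By the first, finitely many slices generate all the slices. By the second, the ideal they generate in $C^\infty(\mathbb S)$ is closed, so it equals $\mathcal I$. Finally, if $\varphi$ decays exponentially, then $F$ is real analytic on $\mathbb R^n$.

**(b)** Let $\Omega\subset\mathbb S$ be the closed set of points where all slices are flat. These are exactly the directions of the rays along which $F$ vanishes to infinite order. Every element of $\mathcal I$ is flat on $\Omega$.

Suppose that $\varphi$ is of finite type, so that $\mathcal I\subset\sum v_iC^0(\mathbb S)$ with finitely many $v_i\in\mathcal I$. Let $\omega_0\in\Omega$ and $d(\omega)=|\omega-\omega_0|^2$. By flatness, $v_i/d$ is smooth and is the $C^\infty$-limit of $v_i/(d+\eta)$ as $\eta\downarrow0$. Hence $v_i/d\in\mathcal I$, and so
$$\sum_i|v_i|\le C\,d\sum_i|v_i| .$$
It follows that all the $v_i$, and hence all elements of $\mathcal I$, vanish on a fixed neighbourhood of $\omega_0$. So $\Omega$ is open. For $n\ge2$ the sphere is connected, and therefore either $\Omega=\emptyset$ or $\varphi=0$.

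Conversely, let $n=2$ and $\Omega=\emptyset$. At a point $\vartheta_0$ of the circle, choose a slice whose order of vanishing $l\ge0$ is minimal. On a small arc this slice is $(\vartheta-\vartheta_0)^l$ times a nowhere vanishing smooth function. Every element of $\mathcal I$ vanishes to order at least $l$ at $\vartheta_0$, so on that arc it is a smooth multiple of the slice. A finite cover by such arcs and a partition of unity show that $\mathcal I$ is finitely generated.

**(c)** We have $h\in\mathcal N$ if and only if $F(y\,\cdot)\hat h=0$ for all $y>0$. For $\phi\in C_c^\infty$, the function $\Phi(y)=\langle\hat h,F(y\,\cdot)\phi\rangle$ is smooth on $\mathbb R$. Its Taylor coefficients at $0$ are $\langle(\pi_qF)\hat h,\phi\rangle$.

Thus $h\in\mathcal N$ implies $(\pi_qF)(\partial)h=0$ for all $q$. In particular $h=0$ if $F(0)\ne0$.

The converse implication holds whenever all the functions $\Phi$ are real analytic. This is so if $\varphi$ decays exponentially, since $F$ is then holomorphic in a tube around $\mathbb R^n$. It is also so if $h$ is a polynomial, since $\Phi$ is then a polynomial.

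Finally, if $\varphi$ is non-degenerate, $h\in\mathcal N$ forces $\operatorname{supp}\hat h\subset\{0\}$. So $h$ is a polynomial. ∎

**Remark.** For $n\ge3$ the condition in (b) is not sufficient. Take $F(r\omega)=\zeta(r)v(\omega)$, where $0\ne\zeta\in C_c^\infty(0,\infty)$ and $v$ has a single zero, near which $v=z_1^2+e^{-2/|z|^2}$ in local coordinates $z$. Then $\mathcal I$ contains every function that vanishes near this point, and hence every function flat there. But $e^{-1/|z|^2}/v$ is unbounded. So Lemma 4(iii) fails for $\mathcal G=\{v\}$.
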